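# Weak containment and nuclearity for partial actions: a proof by the AM–GM inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buss, Ferraro and Sehnem proved that if the full and reduced crossed products of a partial action of an exact discrete group on a commutative C\*-algebra coincide, then the action has Exel's approximation property and the crossed product is nuclear. We give a short proof. It extends one positive functional by Hahn–Banach and obtains the approximating functions from Radon–Nikodym derivatives.

## 1. Introduction

Let $\alpha$ be a partial action of a discrete group $G$ on a C\*-algebra $A$, with ideals $A_g$. It has *weak containment* if the regular representation $A\rtimes G\to A\rtimes_r G$ is injective. It has the *approximation property* (AP) if there is a net of finitely supported functions $\xi\colon G\to A$, with $\|\sum_t\xi_t^*\xi_t\|$ bounded, such that
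$$T_\xi(b):=\sum_t\xi_{gt}^*\,b\,\xi_t\longrightarrow b\qquad(g\in G,\ b\in A_g\delta_g).$$

**Theorem 1** (the main theorem of [BFS]). *Suppose that $G$ is exact, $A$ is commutative and $\alpha$ has weak containment. Then $\alpha$ has the AP and $A\rtimes G$ is nuclear.*

No countability, separability or unitality is assumed. The AP and nuclearity each imply weak containment [E, Theorems 20.6 and 25.11], so the three properties are equivalent for such $G$ and $A$.

**Earlier proofs.** Matsumura [M] treated global actions on unital algebras. Buss, Echterhoff and Willett [BEW] extended this to nonunital algebras and locally compact groups, and [BFS] to partial actions. The shortest earlier proof I know is that of Kranz [Kr]. It covers étale groupoids that are strongly amenable at infinity, which include the groupoids of partial actions of exact groups (see [AD, §4]).

Both [BFS] and [Kr] follow Matsumura's plan:

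1. Extend the partial action to $A^{**}$ and implement it on the Haagerup standard form.
2. Use Arveson's theorem and multiplicative domains to get an equivariant completely positive map into $A^{**}$.
3. Use Stinespring dilations to pass to crossed products of $A^{**}$, and deduce nuclearity.
4. Recover the AP or amenability from nuclearity by further substantial theorems ([ABF] and [BEW], or [ADR]).

Buss and Ferraro [BF] characterize the AP without the standard form, but they assume weak containment for diagonal tensor products with other actions or bundles.

**What is new.** The contribution is the proof, which replaces all four steps by a scalar estimate (Lemma 3). The approximating functions are constructed directly, with no von Neumann algebras, completely positive maps, equivariant maps or auxiliary crossed products. Nuclearity then follows by the easy implication from the AP.

The idea is that the coefficients of a positive functional are bounded by geometric means of measures, and that one particular functional attains this bound. Exactness splits that functional, up to a small error, into finitely many pieces. The pieces must nearly attain the bound too, and this says that their densities are almost invariant.

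The ingredients are classical. The geometric mean of measures goes back to Hellinger and Kakutani [Ka], and its maximality is the commutative case of a result of Pusz and Woronowicz [PW]. Our functional is a coefficient of the Koopman representation, which is the representation underlying Matsumura's argument. Step 3 below is Day's convexity trick.

## 2. Preliminaries

Let $\lambda$ be the left regular representation of $G$, and put $\tau_g(f)=\lambda_gf\lambda_g^*$ for $f\in\ell^\infty(G)$. Unlabelled C\*-tensor products are minimal. We quote two standard facts, both also used in [BFS].

**(F) Fell absorption** [E, Proposition 18.4]. The homomorphism
$$\Delta\colon A\rtimes G\to B(\ell^2G)\otimes(A\rtimes G),\qquad a\delta_g\mapsto\lambda_g\otimes a\delta_g,$$
has the same kernel as the regular representation.

**(X) Exactness** ([O]; [BO, Theorem 5.1.7]). An exact group acts amenably on $\ell^\infty(G)$. That is, for finite $S\subseteq G$ and $\varepsilon>0$ there is a finitely supported family $\zeta_t\in\ell^\infty(G)_+$ with
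$$\sum_t\zeta_t^2=1,\qquad\Big\|1-\sum_t\zeta_{gt}\tau_g(\zeta_t)\Big\|\le\varepsilon\quad(g\in S).$$
In terms of the operators $v_t=\lambda_t^*\zeta_t$, this reads
$$\sum_tv_t^*v_t=1,\qquad\Big\|\lambda_g-\sum_tv_{gt}^*v_t\Big\|\le\varepsilon\quad(g\in S).\tag{1}$$

**Notation.** Write $A=C_0(X)$ and $A_g=C_0(X_g)$. The action is given by homeomorphisms $\theta_g\colon X_{g^{-1}}\to X_g$ of open sets. For a Borel function $f$ on $X$, let $gf$ be $f\circ\theta_g^{-1}$ on $X_g$ and $0$ elsewhere. Then $D:=A\rtimes G$ is the enveloping C\*-algebra of the \*-algebra $D_0$ of finite sums $\sum a_g\delta_g$ with $a_g\in A_g$, where
$$(a\delta_g)(b\delta_k)=a\,(gb)\,\delta_{gk},\qquad(a\delta_g)^*=(g^{-1}\bar a)\,\delta_{g^{-1}}.$$
We identify $A$ with $A\delta_e$.

All measures are finite Radon measures, and measures on $X_g$ are extended by zero to $X$. Let $g\mu$ be the image of $\mu|_{X_{g^{-1}}}$ under $\theta_g$. Since $\theta_g\circ\theta_k$ is the restriction of $\theta_{gk}$ with range $X_g\cap X_{gk}$, we have
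$$\int f\,d(g\mu)=\int g^{-1}f\,d\mu,\qquad g(k\mu)=1_{X_g}\cdot(gk)\mu.\tag{2}$$

**Geometric means.** For positive measures $m,n$, put
$$m\#n=\sqrt{\frac{dm}{d\nu}\frac{dn}{d\nu}}\;\nu,$$
where $m,n\ll\nu$. This does not depend on $\nu$, and it is absolutely continuous with respect to both $m$ and $n$. For bounded Borel functions $p,q\ge0$, the definition gives
$$g(m\#n)=gm\#gn,\qquad(p^2m)\#(q^2n)=pq\,(m\#n).\tag{3}$$
For a real measure $\sigma$,
$$2\sigma\le rm+r^{-1}n\ \text{ for all }r>0\quad\Longrightarrow\quad\sigma\le m\#n.\tag{4}$$
To see this, take densities with respect to $|\sigma|+m+n$ and use the sharp form of the AM–GM inequality: $2\sqrt{uw}=\inf\{ru+r^{-1}w:r\in\mathbb Q_{>0}\}$ for $u,w\ge0$.

**Weights.** A *weight* is a finitely supported family $\eta=(\eta_t)_{t\in G}$ of nonnegative Borel functions on $X$ with $\sum_t\eta_t^2\le1$. Put
$$h^\eta_g=\sum_t\eta_{gt}\cdot g\eta_t.$$
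By Cauchy–Schwarz, $0\le h_g^\eta\le1$. Let $\Xi$ be the set of weights whose entries lie in $A$. For $\xi\in\Xi$,
$$T_\xi(a\delta_g)=h_g^\xi\,a\,\delta_g.\tag{5}$$
So our task is to make $h_g^\xi$ close to $1$ on $X_g$.

## 3. Proof of Theorem 1

### Step 1. A positive functional

**Lemma 2.** *For every positive measure $\mu$ on $X$ there is a positive functional $\omega$ on $D$ with*
$$\omega(a\delta_g)=\int a\,d(\mu\#g\mu).$$

*Proof.* Define $\omega$ on $D_0$ by this formula. By (2) and (3),
$$\omega\big((a\delta_g)^*(b\delta_k)\big)=\int g^{-1}(\bar ab)\,d\big(\mu\#(g^{-1}k)\mu\big)=\int\bar ab\,d(g\mu\#k\mu).$$
Let $x=\sum_{g\in F}a_g\delta_g$ with $F$ finite, and let $\nu=\sum_{g\in F}g\mu$. Then
$$\omega(x^*x)=\int\Big|\sum_{g\in F}a_g\sqrt{d(g\mu)/d\nu}\,\Big|^2d\nu\ge0.$$

It remains to check boundedness. If $b\in A_k\delta_k$, then $|b|=(b^*b)^{1/2}\in A$. The last formula, applied to $|b|x$, gives $\omega(x^*b^*bx)\le\|b\|^2\omega(x^*x)$. So the GNS representation of $D_0$ is by bounded operators, and hence is contractive for the norm of $D$. With $(e_i)$ an approximate unit of $A$, we get $|\omega(x)|=\lim_i|\omega(e_ixe_i)|\le\mu(X)\|x\|$. ∎

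### Step 2. The main estimate

**Lemma 3.** *Assume the hypotheses of Theorem 1. For every positive measure $\mu$, finite $S\subseteq G$ and $\varepsilon>0$, there is $\xi\in\Xi$ with*
$$\int(1-h_g^\xi)\,d(\mu\#g\mu)<\varepsilon\qquad(g\in S).$$

*Proof.* By weak containment and (F), $\Delta$ is injective. By Hahn–Banach, $\omega\circ\Delta^{-1}$ extends to a positive functional $\varphi$ on $B(\ell^2G)\otimes D$. Thus
$$\varphi(\lambda_g\otimes a\delta_g)=\int a\,d(\mu\#g\mu).$$

Choose $(v_t)$ as in (1), with a tolerance $\varepsilon'$ such that $\varepsilon'\|\varphi\|<\varepsilon$. Define positive measures $\mu_t$ by
$$\int a\,d\mu_t=\varphi(v_t^*v_t\otimes a)\qquad(a\in A).$$
They sum to $\mu$. By Radon–Nikodym, $\mu_t=\eta_t^2\mu$ for some weight $\eta$.

Fix $g\in S$, and define real measures $\sigma_t$ on $X_g$ by
$$\int a\,d\sigma_t=\operatorname{Re}\varphi(v_{gt}^*v_t\otimes a\delta_g)\qquad(a\in A_g\text{ real}).$$
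For $0\le a\in A_g$, put $x=v_t\otimes\sqrt a\,\delta_g$ and $y=v_{gt}\otimes\sqrt a$. For every $r>0$, positivity of $\varphi$ on $(rx-y)^*(rx-y)$ gives
$$2\int a\,d\sigma_t=2\operatorname{Re}\varphi(y^*x)\le r\varphi(x^*x)+r^{-1}\varphi(y^*y)=r\int a\,d(g\mu_t)+r^{-1}\int a\,d\mu_{gt}.$$
By (4) and (3),
$$\sigma_t\le g\mu_t\#\mu_{gt}=\eta_{gt}\,(g\eta_t)\,(\mu\#g\mu).$$
Sum over $t$ and use (1). For $a\in A_g$ with $0\le a\le1$, this yields
$$\int a\,d(\mu\#g\mu)-\varepsilon'\|\varphi\|\ \le\ \sum_t\int a\,d\sigma_t\ \le\ \int a\,h_g^\eta\,d(\mu\#g\mu).$$
The measure $\mu\#g\mu$ is carried by $X_g$. Rearranging and taking the supremum over $a$ therefore gives
$$\int(1-h_g^\eta)\,d(\mu\#g\mu)\le\varepsilon'\|\varphi\|<\varepsilon.$$

Finally we make $\eta$ continuous. Each of the finitely many nonzero $\eta_t$ is the $\mu$-a.e. limit of a sequence $f_t^n\in C_c(X)_+$. Dividing by $\max\{1,(\sum_t(f_t^n)^2)^{1/2}\}$ gives $\xi^n\in\Xi$ with $\xi_t^n\to\eta_t$ $\mu$-a.e. Then also $g\xi_t^n\to g\eta_t$ $g\mu$-a.e., so $h_g^{\xi^n}\to h_g^\eta$ $(\mu\#g\mu)$-a.e. By dominated convergence, $\xi=\xi^n$ works for large $n$. ∎

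### Step 3. The approximation property

Fix $a_j\in A_{g_j}$ for $j=1,\dots,n$. For $\xi\in\Xi$, put
$$z(\xi)=\big((1-h^\xi_{g_j})a_j\big)_j\in\bigoplus_jC_0(X_{g_j}).$$
By (5), it suffices to make $\|z(\xi)\|$ arbitrarily small.

A bounded functional $\ell$ on this direct sum is given by complex measures $\nu_j$ on $X_{g_j}$. Put $\mu=\sum_j(|\nu_j|+g_j^{-1}|\nu_j|)$. Then $|\nu_j|\le\mu$ and $|\nu_j|\le g_j\mu$, so $|\nu_j|\le\mu\#g_j\mu$. Hence
$$|\ell(z(\xi))|\le\sum_j\|a_j\|\int(1-h_{g_j}^\xi)\,d(\mu\#g_j\mu),$$
and Lemma 3 makes this arbitrarily small. By the Hahn–Banach separation theorem, there are convex combinations $\sum_ic_iz(\xi^i)$ of arbitrarily small norm.

Given such a combination, define $\xi\in\Xi$ by $\xi_t=(\sum_ic_i(\xi_t^i)^2)^{1/2}$. By Cauchy–Schwarz, $h_g^\xi\ge\sum_ic_ih_g^{\xi^i}$, so
$$0\le1-h_g^\xi\le\sum_ic_i(1-h_g^{\xi^i}).$$
Thus $\|z(\xi)\|\le\|\sum_ic_iz(\xi^i)\|$, and $\alpha$ has the AP.

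### Step 4. Nuclearity

It is standard that the AP implies nuclearity of $D$ when $A$ is nuclear [E, Proposition 25.10]. For completeness, here is the argument in our case.

Let $\xi\in\Xi$ have support $F$. Let $K\subseteq M_F(D)$ be the C\*-algebra of matrices whose $(s,t)$ entry lies in $A_{st^{-1}}\delta_{st^{-1}}$. Its diagonal corners are commutative, so its irreducible representations have dimension at most $|F|$. Hence $K$ is nuclear.

Compressing $\Delta$ to $\ell^2F$ maps $D$ into $K$, and $(b_{st})\mapsto\sum_{s,t}\xi_sb_{st}\xi_t$ maps $K$ into $D$. Both maps are completely positive contractions, and their composite is $T_\xi$ on each $A_g\delta_g$. By Step 3, $\mathrm{id}_D$ is a pointwise norm limit of such composites. So $D$ is nuclear, and Theorem 1 is proved. ∎

## Appendix. The noncommutative companion theorem

Nothing above depends on this appendix. It gives a short proof of the second result of [BFS]. Here we keep Matsumura's use of the standard form and Arveson's theorem, with the partial implementation of [BFS] and [Kr]. As in §3, we construct the approximating functions directly, avoiding crossed products of biduals and the implication from nuclearity to the AP.

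**Theorem 4.** *For a partial action $\alpha$ of an exact discrete group $G$ on any C\*-algebra $A$, the following are equivalent:*

- *(i) $\alpha$ has the AP.*
- *(ii) The diagonal partial action on $A\otimes_{\max}B$ has weak containment for every partial action of $G$ on a C\*-algebra $B$.*
- *(iii) The diagonal partial action on $A\otimes_{\max}A^{\mathrm{op}}$ has weak containment.*

*Proof.* Assume (i). Tensoring the functions $\xi$ with an approximate unit of $B$ gives the AP for the diagonal action, hence (ii) by [E, Theorem 20.6]. Clearly (ii) implies (iii).

Assume (iii). We may take $G$ infinite, since otherwise $\xi_t=|G|^{-1/2}e_i$ gives the AP for any approximate unit $(e_i)$ of $A$.

*Implementation.* Let $(M,H,J,P)$ be the standard form of $M=A^{**}$. We use the following facts from [H]:

- $JMJ=M'$, and normal positive functionals are vector functionals.
- Central projections commute with $J$ and cut standard forms down to standard forms.
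- An isomorphism between algebras in standard form is implemented by a unique unitary preserving $J$ and $P$.

Let $1_g$ be the unit of $A_g^{**}$. Let $u_g\colon1_{g^{-1}}H\to1_gH$ be the unitary implementing $\alpha_g^{**}$, extended by zero. Uniqueness, applied on central summands, gives $u_g^*=u_{g^{-1}}$ and $u_gu_k=1_gu_{gk}$. Hence
$$\kappa(a\delta_g)=au_g,\qquad\pi((a\otimes c)\delta_g)=Jc^*J\,au_g$$
define nondegenerate representations of $A\rtimes G$ and of $C=(A\otimes_{\max}A^{\mathrm{op}})\rtimes G$.

*Extension.* By (iii) and (F), $C$ embeds in $B(\ell^2G)\otimes C^+$, where $C^+$ is the unitization. Extend $\pi$ to a unital completely positive map $\Phi$ on this algebra by Arveson's theorem. Put $\phi(f)=\Phi(f\otimes1)$ for $f\in\ell^\infty(G)$. The copy of $C$ lies in the multiplicative domain of $\Phi$, so
$$\pi(x)\phi(f)=\phi(\tau_gf)\pi(x)\qquad\text{for }x=(a\otimes c)\delta_g.$$
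Taking $g=e$ shows that $\phi(f)$ commutes with $M$ and $M'$, so it lies in the centre $Z(M)$. Letting $c$ run through an approximate unit of $A_g$ gives $\kappa(b)\phi(f)=\phi(\tau_gf)\kappa(b)$ for $b\in A_g\delta_g$.

*Weak approximation.* Fix finitely many $b_j\in A_{g_j}\delta_{g_j}$. Take $\zeta$ from (X) for $S=\{g_j\}_j$ and $\varepsilon>0$, and put $\eta_t=\phi(\zeta_t^2)^{1/2}$. For $g\in S$ and $b\in A_g\delta_g$,
$$\sum_t\eta_{gt}\kappa(b)\eta_t=w_g\kappa(b),\qquad w_g=\sum_t\phi(\zeta_{gt}^2)^{1/2}\phi(\tau_g\zeta_t^2)^{1/2}.$$
Cauchy–Schwarz at each character of $Z(M)$ gives
$$1\ge w_g\ge\phi\Big(\sum_t\zeta_{gt}\tau_g\zeta_t\Big)\ge1-\varepsilon.$$

By Kaplansky density, the column $(\eta_t)$ is a strong limit of columns $\xi$ over $A$ of the same size and of norm at most $1$. Along these, $\kappa(T_\xi b)\to w_g\kappa(b)$ in the weak operator topology. Since $a=\kappa(a\delta_g)u_g^*$ for $a\in A_g$, every bounded functional on $A_g\delta_g$ is a linear combination of matrix coefficients of $\kappa$. As $\varepsilon$ was arbitrary, $(b_j)_j$ lies in the weak closure of
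$$Q=\Big\{(T_\xi b_j)_j:\ \xi\colon G\to A\text{ finitely supported},\ \Big\|\sum_t\xi_t^*\xi_t\Big\|\le1\Big\}.$$

*Convexity* (cf. [ABF]). Given two such functions $\xi,\xi'$ and $c\in[0,1]$, put $\xi''_t=\sqrt c\,\xi_t+\sqrt{1-c}\,\xi'_{ts}$. For all but finitely many $s\in G$, the cross terms in $\sum_t\xi_t''^*\xi_t''$ and in every $T_{\xi''}b_j$ vanish. Thus $Q$ is convex. So $(b_j)_j$ lies in its norm closure, which proves (i). ∎
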